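\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\Fin{{\rm Fin}}
\def\LL{\mathbf L}
\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}

\begin{document}
\title{The Pisot conjecture for number systems with a totally real negative base}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the negative-base analogue of the Pisot conjecture for all totally real
Pisot numbers $\beta$, with no restriction on size or degree. For every
$\lambda\in\Z[\beta^{-1}]$ and almost every $x$, the $(-\beta)$-expansions of $x$
and $x+\lambda$ differ in only finitely many digits. Hence
$\Fin(-\beta)-\Fin(-\beta)$ is the ring $\Z[\beta^{-1}]$, even when $\Fin(-\beta)$
is not a ring. If $\beta$ is a unit, the Rauzy fractals tile and the
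$(-\beta)$-integers form a regular model set. The same holds for large classes of
Pisot numbers having just one real conjugate. Below the golden ratio the analogue
of the conjecture is false.
\end{abstract}

\section{Introduction}

In an integer base, adding a number with a finite expansion changes only finitely
many digits. In an irrational base, carries also run to the right, and they may
never stop. Whether they typically stop decides the geometry of the numeration
system. In particular, it decides whether the numbers without fractional part form
a cut-and-project set, which is the usual model of a quasicrystal.

For the negative bases of Ito and Sadahiro~\cite{IS}, the study of carries was
begun by Mas\'akov\'a, Pelantov\'a and V\'avra~\cite{MPV}. They asked when the set
$\Fin(-\beta)$ of finite expansions is a ring, and showed that one negative
conjugate of $\beta$ already prevents this. Many Pisot numbers are thus excluded.
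For positive bases there is a weaker property which holds for every Pisot number,
by Barge's solution~\cite{Barge} of the Pisot conjecture for $\beta$-expansions. For
negative bases the corresponding problem has remained open. It includes Steiner's
question~\cite{Steiner} whether the $(-\beta)$-integers come from a cut-and-project
scheme.

This article solves the problem for all totally real Pisot numbers. These include
the Pisot numbers in the fields $\Q(\cos\frac{2\pi}n)$, which are the bases used
for quasicrystals with rotational symmetry~\cite{BFGK}. We also treat many other
Pisot numbers with a real conjugate. Bases with no real conjugate are not covered.

Section~\ref{sec:renyi} reviews the positive case, and Section~\ref{sec:IS} states
the results. Section~\ref{sec:tilings} attaches tilings of the line to the
$(-\beta)$-transformation. Section~\ref{sec:crit} reduces the problem to a linear
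independence property of these tilings. In Section~\ref{sec:real} we verify that
property by maximizing a linear form on a Rauzy fractal, using a real conjugate to
identify the maximizing digit sequences. Section~\ref{sec:cons} draws the
consequences for $\Fin(-\beta)$ and $\Z_{-\beta}$.

\section{R\'enyi expansions}\label{sec:renyi}

A Pisot number is an algebraic integer $\beta>1$ whose other conjugates
$\beta_2,\dots,\beta_d$ have modulus less than $1$. By a conjugate of $\beta$ we
always mean one of these. If they are all real, $\beta$ is totally real. For
$z\in\Q(\beta)$ let $z^{(j)}$ be its image under $\beta\mapsto\beta_j$, and put
$$
z^*=(z^{(2)},\dots,z^{(d)})\in\C^{d-1}.
$$
These vectors are multiplied coordinatewise, and they span a real space $H$ of
dimension $d-1$. A set $\Sigma\subset\Z[\beta]$ is a \emph{regular model set} if
$$
\{z\in\Z[\beta]\mid z^*\in\Omega\}\subset\Sigma\subset
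\{z\in\Z[\beta]\mid z^*\in\overline\Omega\}
$$
for a non-empty bounded open set $\Omega\subset H$ with boundary of measure zero.
Such sets have pure point diffraction~\cite{Hof}.

For R\'enyi's $\beta$-expansions~\cite{Renyi}, Frougny and Solomyak~\cite{FS}
studied the finiteness property $\Fin(\beta)=\Z[\beta^{-1}]$. It holds only for Pisot
numbers, and not for all of them. Hollander~\cite{Hollander} introduced weak
finiteness: every non-negative element of $\Z[\beta^{-1}]$ is a difference $y-x$ of
non-negative numbers with finite expansions, where $x$ can be taken arbitrarily
small. Akiyama~\cite{Akiyama} showed that for Pisot units this is equivalent to the
tiling property of the Rauzy fractals. Barge~\cite{Barge} proved it for all Pisot
numbers.

Barge's proof relies on the fact that every branch of the $\beta$-transformation
increases from $0$, which has no counterpart in a negative base. The result itself
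is sensitive to the transformation. Kalle and Steiner~\cite{KS} found double tilings
for symmetric $\beta$-expansions, and Hejda~\cite{Hejda} found multiple tilings of
every degree.

\section{Ito--Sadahiro expansions}\label{sec:IS}

Throughout, we write
$$
\theta=-\beta,\quad b=\lfloor\beta\rfloor,\quad \{\beta\}=\beta-b,\quad
r=\frac1{\beta+1},\quad \Lambda=\Z[\beta^{-1}],\quad \tau=\frac{1+\sqrt5}2 .
$$
The digits of $y\in[r-1,r)$ are produced by the transformation
$T(y)=\theta y-\lfloor\theta y+1-r\rfloor$. An arbitrary real $y$ is expanded by
applying $T$ to $\theta^{-k}y$ for large $k$ and shifting the fractional point. The
numbers with finitely many non-zero digits form $\Fin(-\beta)$, and those with no
fractional part form $\Z_{-\beta}$. In the coordinate $x=r-y$, the map $T$ becomes
$$
S:(0,1]\to(0,1],\qquad S(x)=\theta x+\lfloor\beta x\rfloor+1 ,
$$
and the fixed point $0$ of $T$ becomes the fixed point $r$ of $S$.

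The bases for which $\Fin(-\beta)$ is a ring were determined among quadratic numbers
in~\cite{MPV} and among cubic units in~\cite{KSV}. The latter paper also gives
families of higher degree. The set $\Z_{-\beta}$ was described by anti-morphisms
in~\cite{ADMP,Steiner}, and compared with $\Z_\beta$ for quadratic bases
in~\cite{MV}.

We say that a Pisot number $\beta$ has the \emph{tail property} if, for every
$\lambda\in\Lambda$, there is an open set of full Lebesgue measure in $\R$ on which
the $(-\beta)$-expansions of $x$ and $x+\lambda$ differ in only finitely many
positions. Integers clearly have this property. Our results are the following.

\begin{thm}\label{thm:main}
Every totally real Pisot number has the tail property.
\end{thm}

\begin{thm}\label{thm:real}
Let $\beta\ge\tau$ be a Pisot number satisfying one of the following conditions.
\begin{itemize}
\item[\rm(i)] $\beta$ has a negative conjugate, and $\beta+1$ is not a unit or
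$\{\beta\}>1/\beta$.
\item[\rm(ii)] $\beta$ has a negative conjugate, and a conjugate of smaller modulus
which is negative or non-real.
\item[\rm(iii)] $\beta$ has a conjugate in $(1/b,1)$, and $\{\beta\}\le1-\beta^{-2}$
or all conjugates are positive.
\end{itemize}
Then $\beta$ has the tail property.
\end{thm}

For example, Theorem~\ref{thm:real} covers every non-unit Pisot number of even degree
at distance more than $1/\beta$ from $\Z$. Indeed, such a number has a real
conjugate, whose modulus is at least $2/\beta>1/b$.

\begin{thm}\label{thm:cons}
Let $\beta\ge\tau$ be an irrational Pisot number with the tail property, for instance
any irrational totally real Pisot number.
\begin{itemize}
\item[\rm(a)] For every $\lambda\in\Lambda$, the numbers $x\in\Fin(-\beta)$ with
$x+\lambda\in\Fin(-\beta)$ are dense in $\R$. In particular,
$\Fin(-\beta)-\Fin(-\beta)=\Z[\beta^{-1}]$.
\item[\rm(b)] If $\beta$ is a unit, then the Rauzy fractals tile $H$ (in the sense of
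Section~\ref{sec:cons}), and $\Z_{-\beta}$ is a regular model set.
\end{itemize}
\end{thm}

Unlike in the positive case, some restriction on the Pisot number is necessary. The
invariant below resembles the one used in~\cite{Hejda} for symmetric expansions.

\begin{prop}\label{p:fail}
Let $n\ge4$ be even, and let $\beta<\tau$ be the Pisot root of $X^n(X^2-X-1)+1$.
There are $\lambda_1,\dots,\lambda_{n-1}\in\Lambda$ such that, for all $x$ in some
interval, any two of the expansions of the numbers $x+\lambda_i$ differ in
infinitely many positions.
\end{prop}

\begin{proof}
As $\beta<\tau$, the intervals $Y_0=(0,(\beta-1)^2]$ and $Y_1=[2-\beta,1]$ are
disjoint. The map $S$ sends $Y_0\subset(0,1/\beta)$ into $Y_1$, the set
$Y_1\cap(0,1/\beta)$ into $Y_0$, and $[1/\beta,1]$ into $Y_1$. Put $u(x)=x+1$ on
$Y_0$ and $u(x)=x$ on $Y_1$. Then $u(Sx)-\theta u(x)$ equals $\beta+1$ on $Y_0$ and
$2$ on $Y_1$. So if $x,y\in Y_1$ and $S^kx=S^ky$, then $x-y\in(\beta-1)\Lambda$.

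The minimal polynomial of $\beta$ is $(X^n(X^2-X-1)+1)/(X-1)$,
see~\cite[Chapter~7]{Bertin}, and its value at $1$ is $1-n$. Thus $(\beta-1)\Lambda$
has $n-1$ cosets in $\Lambda$. Each is dense in $\R$, and we take small
representatives.
\end{proof}

\section{Tilings generated by the $(-\beta)$-transformation}\label{sec:tilings}

From now on, $\beta\ge\tau$ is an irrational Pisot number. The set
$P=\{0\}\cup\{S^k(1)\mid k\ge0\}\subset\Z[\beta]$ is finite~\cite{FL}, and
$\theta P\subset P+\Z$. The components of $(0,1)\setminus P$ are called
\emph{cells}.

A \emph{tile} is a pair $e=(J,\lambda)$ consisting of a cell $J$ and an \emph{offset}
$\lambda\in\Lambda$. Its support is $J+\lambda$, and it lies \emph{over} each point
$t$ of its support. All translations of tiles are by elements of $\Lambda$. Put
$$
\sigma(J,\lambda)=\{(J',\theta\lambda-a)\mid a\in\Z,\ J'-a\subset\theta J\}.
$$
These tiles cover $\theta(J+\lambda)$, apart from their endpoints. If
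$t\notin\Lambda$, the tile $(J,\lambda)$ lies over $t$, and
$(J',\lambda')\in\sigma(J,\lambda)$ lies over $\theta t$, then
$\theta t-\lambda'=S(t-\lambda)$. We call $e$ a \emph{parent} of each tile of
$\sigma(e)$.

A \emph{history} of $x_0\in(0,1)$ is a sequence of integers $(a_i)_{i\ge1}$ such that
all the points $x_i=(a_i-x_{i-1})/\beta$ lie in $(0,1)$. Then $S(x_i)=x_{i-1}$, and
$S$ is continuous at $x_i$. The possible digits are given by a simple rule:
\begin{equation}\label{eq:rule}
\begin{gathered}
\text{the values $a_i=1,\dots,b$ are always allowed,}\\
\text{and $a_i=b+1$ is allowed if and only if $x_{i-1}>1-\{\beta\}$.}
\end{gathered}
\end{equation}
All points of a cell $J$ have the same histories. These correspond to the chains
$(J_k,\lambda_k)$ of successive parents of a tile $(J,\lambda_0)$, through
\begin{equation}\label{eq:offset}
a_k=\theta\lambda_k-\lambda_{k-1},\qquad
\theta^k\lambda_k=\lambda_0+\sum_{i=1}^ka_i\theta^{i-1}.
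\end{equation}

Two tiles with offsets $\lambda,\lambda'$ over $t\notin\Lambda$ \emph{merge at $t$} if
$S^k(t-\lambda)=S^k(t-\lambda')$ for some $k$. This says that their images under
$\sigma^k$ share the tile over $\theta^kt$. Merging is an equivalence relation on the
tiles over $t$, and an open condition on $t$. Under $\sigma$, the difference $\mu$ of
the two offsets becomes $\theta\mu+a$ with $a\in\Z$, $|a|\le b$. So it eventually
enters, and never leaves, the finite set
$$
\mathcal D=\Big\{\mu\in\Z[\beta]\ \Big|\ |\mu|<1,\
|\mu^{(j)}|\le1+\frac b{1-|\beta_j|}\ \text{ for } 2\le j\le d\Big\}.
$$
The time of entry is bounded in terms of $\mu$ alone.

A finite set of tiles is \emph{legal} if it is contained in some $\sigma^k(e)$. A
tiling of $\R$ is legal if all its finite subsets are. For $\beta\ge\tau$ the
substitution $\sigma$ is primitive: for large $k$, every cell occurs in every
$\sigma^k(e)$. This is shown in~\cite[proof of Theorem~3]{Steiner},
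following~\cite{Gora}. Consequently every legal set lies in a legal tiling, and its
translates occur with bounded gaps in every legal tiling and in every large
$\sigma^k(e)$.

A \emph{tower} is a sequence $\LL=(L_n)_{n\ge0}$ of legal tilings with
$\sigma(L_{n+1})=L_n$. A sequence of towers converges if, at each level, it
stabilizes on every bounded interval. A tile has finitely many possible parents and
neighbours. A diagonal argument therefore shows that the towers with a given tile in
$L_0$ form a compact set. It also shows that every chain of successive parents
$(e_k)_{k\ge n}$ satisfies $e_k\in L_k$ for some tower.

Given $t\in\R$, let $\lambda_k$ be the offset of a tile of $L_k$ whose closed support
contains $\theta^{-k}t$. Define
$$
w(\LL)=\lim_{k\to\infty}(\theta^k\lambda_k)^*\in H .
$$
For $t\notin\Lambda$ the limit exists by~\eqref{eq:offset}. It is the same for all
$t$, since for large $k$ the tiles obtained from two values of $t$ are equal or
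adjacent. By~\eqref{eq:offset}, the map $w$ is continuous.

We next use the idea of a maximal non-coincident family, due to Barge and
Diamond~\cite{BD}; see also~\cite{BK,Barge}. A family of tiles is \emph{separated} on
an open interval $I$ if they all lie over $I$ and no two merge at any point of
$I\setminus\Lambda$. Applying a high power of $\sigma$ shows that such a family has at
most $\#\mathcal D$ members. Let $m$ be the largest possible number of members.

A \emph{configuration} is an $m$-tuple of towers such that, at each level and over
each $t\notin\Lambda$, any two of the $m$ tiles do not merge and have offsets
differing by an element of $\mathcal D$. All towers of a configuration have the same
value of $w$. Below, \emph{generic} means outside a meagre subset of $\R$.

\begin{lem}\label{l:conf}
Every tower belongs to a configuration. For a given configuration and generic $t$,
its $m$ tiles of level $0$ over $t$ represent each merging class at $t$ exactly once.
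\end{lem}

\begin{proof}
Let $e^1,\dots,e^m$ be separated on $I$, and let $\LL$ be a tower. Fix $n$. For large
$N$, a translate of the part of $L_n$ covering $[-n,n]$ occurs in $\sigma^N(e^1)$ over
$\theta^NI$. There the offsets in the sets $\sigma^N(e^i)$ differ by elements of
$\mathcal D$. Translate all $m$ sets back, and apply $\sigma^{n-k}$ to obtain the
levels $k\le n$. A subsequential limit as $n\to\infty$ is a configuration containing
$\LL$.

For the second claim, take an interval on which the $m$ tiles are constant, and any
tile $e$ over it. The points at which $e$ merges with one of them form a relatively
open set in the complement of $\Lambda$. This set is dense by the maximality of $m$.
There are only countably many tiles, and the claim follows.
\end{proof}

\section{A criterion for the tail property}\label{sec:crit}

A \emph{weight} is a finitely supported function $c$ from tiles to $\Q$. We extend it
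additively to sets and linear combinations of tiles. Its value on a tower is
$c(L_0)$, and its value on a configuration is the sum of its values on the $m$ towers.

\begin{prop}\label{p:crit}
Suppose that every weight vanishing on all configurations also vanishes on all legal
tilings, or that there are only two cells. Then $\beta$ has the tail property.
\end{prop}

\begin{proof}
Let $A=\Q[\Lambda]$ be the group ring, with basis $X^\lambda$. It is an integral
domain. The finite rational combinations of tiles form a free $A$-module $\mathcal C$,
where $X^\lambda$ acts by translation. Its rank is the number of cells.

For $z\in\mathcal C$ let $\Phi z(t)$ be the formal sum, with the coefficients of $z$,
of the merging classes of its tiles over $t$. Let $\mathcal N$ be the submodule of all
$z$ with $\Phi z(t)=0$ for generic $t$.

The module $\mathcal C/\mathcal N$ is torsion-free. Indeed, let $z\notin\mathcal N$,
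and let $s$ be maximal such that $\Phi z$ vanishes generically on $(-\infty,s)$. If
$\lambda$ is the least exponent of $q\in A\setminus\{0\}$, then just to the right of
$s+\lambda$ only the term $X^\lambda z$ contributes to $\Phi(qz)$. So
$qz\notin\mathcal N$.

\medskip\noindent{\bf Step 1.} \emph{A weight $c$ vanishing on $\mathcal N$ vanishes
on every configuration.}

Let $C$ be the set of level $0$ tiles of the configuration. For an endpoint $u$ of a
tile of its first tiling, define the state at $u$ as the set of the $m$ tiles lying
over the points just to the right of $u$, translated by $-u$. There are finitely many
states. Choose points $u_--\lambda<u_-$ with equal states to the left of the support
of $c$. Choose points $u_+<u_++\mu$ with equal states to its right. We may take
$\lambda/\mu$ irrational. Indeed, some state recurs infinitely often on the right, so
$\mu$ can be arbitrarily large, whereas $\mu^*$ stays bounded by~\eqref{eq:offset}.

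Keep $C$ over $(u_--\lambda,u_++\mu)$, and continue it with period $\lambda$ to the
left and period $\mu$ to the right. By Lemma~\ref{l:conf}, the resulting set
$\widehat C$ represents each class exactly once over generic points. Hence the finite
combination $(1-X^\lambda)(1-X^\mu)\widehat C$ lies in $\mathcal N$. The function
$h(\nu)=c(X^\nu\widehat C)$ therefore satisfies
$$
h(0)=h(-k\lambda)+h(k\mu)-h(k\mu-k\lambda)\qquad(k\in\N).
$$
The support of $h$ lies in $(F+\N\lambda)\cup(F-\N\mu)$ for a finite set $F$. As
$\lambda/\mu$ is irrational, the three terms on the right vanish for large $k$. So
$c(C)=h(0)=0$.

\medskip
Write $L\sim L'$ if the tiles of $L$ and $L'$ over $t$ merge for generic $t$.

\medskip\noindent{\bf Step 2.} \emph{If two legal tilings $L,L'$ share a tile, then
$L\sim L'$.}

Being finitely generated and torsion-free, $\mathcal C/\mathcal N$ embeds in a free
module $A^s$. The coefficients of $X^0$ in the $s$ coordinates are weights
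$c_1,\dots,c_s$, and $\mathcal N$ is the common kernel of their translates. Let $\rho$
be the length of an interval containing all tiles on which some $c_i$ is non-zero. Fix
a legal set $Q$ covering $[-\rho,\rho]$ and having $0$ as an endpoint of a tile.

Assume first that $L$ and $L'$ both contain $Q$. Choose $\lambda,\mu>0$ with
$Q+\lambda\subset L$ and $Q+\mu\subset L'$. Let $\alpha$ be the part of $L$ between
$0$ and $\lambda$, and $\alpha'$ the part of $L'$ between $0$ and $\mu$. We claim that
$$
z=\alpha+X^\lambda\alpha'-\alpha'-X^\mu\alpha\in\mathcal N .
$$

Under the first hypothesis, let $c$ be a translate of some $c_i$. By Step~1 it
vanishes on all legal tilings. If a legal tiling contains $Q+u$, then the sum
$\varphi(u)$ of $c$ over its tiles to the left of $u$ does not depend on the tiling.
Indeed, this sum is zero if $c$ is supported on one side of $u$, and otherwise $c$ is
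supported within $[u-\rho,u+\rho]$. Thus
$c(X^\nu\alpha)=\varphi(\nu+\lambda)-\varphi(\nu)$ and
$c(X^\nu\alpha')=\varphi(\nu+\mu)-\varphi(\nu)$. This gives $c(z)=0$.

Under the second hypothesis, send each tile to the indicator function of its support.
The kernel $\mathcal Z$ of the resulting linear map is a submodule containing $z$ and
$\mathcal N$. It has rank at most $1$, because the translates of an indicator function
are linearly independent. Step~1, applied to a weight supported on a single tile,
shows that $\mathcal N\ne0$. So $\mathcal Z/\mathcal N$ is a torsion module, and hence
zero. This proves the claim.

Over $(0,\min(\lambda,\mu))$ we have $z=\alpha-\alpha'$. Since $\lambda$ and $\mu$ can
be arbitrarily large, $L$ and $L'$ merge at generic $t>0$. The same argument applies
to $t<0$. Finally, if $L$ and $L'$ share just one tile, then $\sigma^kL$ and
$\sigma^kL'$ share a translate of $Q$ for large $k$. Hence $\sigma^kL\sim\sigma^kL'$,
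and so $L\sim L'$.

\medskip\noindent{\bf Step 3.} \emph{Any two tiles merge at generic points of their
common support.}

For a legal tiling $L$, put $G=\{\lambda\in\Lambda\mid L\sim L+\lambda\}$. All legal
tilings have the same finite subsets up to translation, so $G$ does not depend on $L$.
It is a group, and applying $\sigma$ gives $\theta G=G$. By Step~2, $\lambda\in G$
whenever some set $\{e,e+\lambda\}$ is legal.

Let $\beta>\tau$. Then $x_1=r+1/\beta<1$ and $S(x_1)=r$. The images of $x_1$ under
the iterates of $g(x)=(1-x)/\beta$ are distinct, so one of them lies in a cell. Thus
an iterate of $S$ maps part of a cell affinely onto a neighbourhood of $r$. This
neighbourhood contains $g^N((0,1))$ for large $N$. So the set of all tiles of offset
$0$ is legal. Its image under $\sigma$ contains the rightmost cell with the offsets
$-1$ and $-2$. Hence $1\in G$.

For $\beta=\tau$ the cells are $(0,\tau^{-2})$ and $J=(\tau^{-2},1)$. The set
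$\sigma^2(J,0)$ contains $(J,\tau-1)$ and $(J,2\tau-2)$, so $\tau^{-1}\in G$.

In both cases $G=\Lambda$. Any two tiles lie in two translates of $L$, which proves
Step~3.

\medskip\noindent{\bf Step 4.} Up to translation, there are finitely many pairs of
overlapping tiles whose offsets differ by an element of $\mathcal D$. By Step~3 there
are $k$ and $\varepsilon>0$ such that, for each pair, the images under $\sigma^k$
coincide on a proportion at least $\varepsilon$ of their overlap. The rest consists of
pairs of the same kind. Iterating, as in the overlap algorithm of~\cite{Solomyak}, we
see that any two tiles merge on an open subset of full measure of their common
support. Apply this to the points $r-\theta^{-n}x$ and $r-\theta^{-n}(x+\lambda)$, with
$n$ large, to obtain the tail property.
\end{proof}

\section{Bases with a real conjugate}\label{sec:real}

We first describe how $w$ can be moved while level $0$ is kept fixed on an interval.

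\begin{lem}\label{l:move}
Let $W$ be a bounded open interval and $\LL$ a tower. Let $N(\LL)$ be the set of
towers having the same level $0$ tiles meeting $W$. Then one of the following holds.
\begin{itemize}
\item[\rm(A)] There are $n$ and $t\in W$ such that, for each $k\ge n$, all tiles of
$L_k$ meeting $\theta^{-k}W$ have the same offset $\lambda_k$. The digits
$a_k=\theta\lambda_k-\lambda_{k-1}$, $k>n$, form a history of
$x_n=\theta^{-n}t-\lambda_n$, and
\begin{equation}\label{eq:w}
w(\LL)=(\theta^n\lambda_n)^*+\sum_{k>n}a_k(\theta^{k-1})^* .
\end{equation}
Replacing $(a_k)$ by any other history of $x_n$ gives a value taken by $w$ on
$N(\LL)$.
\item[\rm(B)] We have $w(\LL)=v^*$ for an endpoint $v\in W$ of a tile of $L_0$. For
all $M$ in some infinite arithmetic progression and all
$a_1,a_2,\ldots\in\{1,\dots,b\}$, the map $w$ takes on $N(\LL)$ the value
\begin{equation}\label{eq:wB}
v^*+\sum_{i\ge1}a_i(\theta^{M+i-1})^* .
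\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
If $\theta^{-n}W$ lies in one tile of $L_n$ for some $n$, then (A) holds with any
$t\in W\setminus\Lambda$, since every chain of parents lies in a tower. Otherwise, for
large $k$ the interval $\theta^{-k}W$ contains exactly one endpoint of tiles of $L_k$.
As $\sigma$ maps endpoints to endpoints, it equals $\theta^{-k}v$ for a fixed $v\in W$.

We use the following remark. A backward $S$-orbit contained in the finite set $P$
runs through a cycle of $S$, and is therefore determined by its first point.

Suppose that the two tiles at $\theta^{-k}v$ have equal offsets for all $k\ge n$, with
$n$ large. Take $t=v$. The points $\theta^{-k}v-\lambda_k$ form a backward orbit in
$P\cap(0,1)$. By the remark, the points $x'_k$ of any other history of $x_n$ lie in
cells $J_k$ for large $k$. The tiles $(J_k,\theta^{-k}v-x'_k)$ form a chain of
parents. Their images at level $n$ contain the two tiles of $L_n$ at $\theta^{-n}v$,
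since $S$ is continuous along a history. A tower through this chain lies in $N(\LL)$,
and (A) holds.

It remains to treat the case where the offsets differ at arbitrarily large levels
$n$. Fix one such $n$. The offsets at level $k$ lie in $\theta^{-k}v-P$, so
$w(\LL)=v^*$. Call a pair of adjacent tiles with common endpoint $0$ a turn. There are
finitely many turns, and $\sigma$ induces a map $\bar\sigma$ on them. The turns
$\pi_k$ of $L_k-\theta^{-k}v$ satisfy $\bar\sigma\pi_{k+1}=\pi_k$, so they are
periodic.

The turn $\pi_n$ is legal, so its two tiles descend from a single tile. Consider the
first step of this descent at which their ancestors have different offsets. The turn
at that step is $\pi=\{(J_+,-1),(J_-,0)\}$, where $J_-$ and $J_+$ are the leftmost and
rightmost cells. Thus $\bar\sigma^{M-n}\pi=\pi_n$ for some $M$, and then for all $M$
in an arithmetic progression.

Given the digits $a_i$, put $x_0=0$ and $x_i=(a_i-x_{i-1})/\beta\in(0,1)$. These
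points do not all lie in $P$. Otherwise the $x_i$, $i\ge1$, would form a cycle, which
would contain $S(x_1)=1$. So for large $i$ they lie in cells $J_i$. A tower containing
$(J_i,\theta^{-M-i}v-x_i)$ at level $M+i$, for all large $i$, contains
$\pi+\theta^{-M}v$ at level $M$. It therefore lies in $N(\LL)$, and its value of $w$
is~\eqref{eq:wB}.
\end{proof}

We now begin the proof of Theorem~\ref{thm:real}. Let $c$ be a weight which does not
vanish on all legal tilings. By Proposition~\ref{p:crit}, it suffices to find a
configuration on which $c$ is non-zero.

The set $U$ of towers on which $c$ is non-zero is compact. It is non-empty, since
every legal set occurs at level $0$ of some tower. Take $W$ containing all tiles in the
support of $c$. Then $N(\LL)\subset U$ for $\LL\in U$. In each case below we choose a
real linear form $\xi$ on $H$. A tower maximizing $\xi\circ w$ on $U$ is called
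\emph{extreme}. We shall prove that
\begin{equation}\label{eq:goal}
\text{a configuration contains at most one extreme tower.}
\end{equation}
This is enough. By Lemma~\ref{l:conf}, some configuration contains an extreme tower.
Its other towers have the same $w$, so they lie outside $U$ by~\eqref{eq:goal}. Hence
$c$ is non-zero on this configuration.

To prove~\eqref{eq:goal}, we first show that no extreme tower satisfies (B). Extreme
towers then satisfy (A), and their histories maximize
$\sum_{k>n}a_k\,\xi((\theta^{k-1})^*)$. Suppose that two of them lie in one
configuration, with offsets $\lambda_k,\lambda'_k$ and digits $a_k,a'_k$. For large
$k$, the difference $\mu_k=\lambda'_k-\lambda_k$ is a \emph{non-zero} element of
$\mathcal D$. As the two values of $w$ agree, \eqref{eq:offset} and~\eqref{eq:w} give
\begin{equation}\label{eq:mu}
\mu_k^*=\sum_{i>k}(a_i-a'_i)(\theta^{i-k-1})^* .
\end{equation}
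In particular, we have a contradiction if $a_i=a'_i$ for all large $i$.

\subsection{Case of a negative conjugate}

Let $\beta_j=-\gamma$ with $0<\gamma<1$, so that $\theta^{(j)}=\gamma$.

\begin{proof}[Proof of Theorem~\ref{thm:real}{\rm(i)}]
Take $\xi(z^*)=z^{(j)}$. The sum in~\eqref{eq:wB} has positive $j$-th coordinate, so
no extreme tower satisfies (B). The history of an extreme tower maximizes
$\sum a_k\gamma^{k-1}$.

After a digit $a_k=b+1$ we have $x_k>b/\beta>1-\{\beta\}$, so by~\eqref{eq:rule} the
digit $b+1$ is allowed again. Therefore a maximizing history either ends with
$(b+1)^\omega$ or equals $b^\omega$. Two extreme towers of a configuration must show
one of each.

If $\{\beta\}>1/\beta$, the history $b^\omega$ is not maximizing. Its points converge
to $b/(\beta+1)>1-\{\beta\}$, so the digit $b+1$ is eventually allowed. Otherwise
$\beta+1$ is not a unit, by assumption. But~\eqref{eq:mu} gives
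$\mu_k=\pm1/(1-\theta)=\pm1/(\beta+1)$, which contradicts $\mu_k\in\Z[\beta]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}{\rm(ii)}]
Let $\beta_l$ be negative or non-real with $|\beta_l|<\gamma$, and put
$\eta=-\beta_l$. If $\eta$ is non-real, then so is $\eta^p$ for every $p\ge1$. Indeed,
a Galois automorphism would turn $\eta^p=\bar\eta^p$ into an equality between
$\theta^p$ and a number of modulus less than $1$. So in both cases, every infinite
arithmetic progression contains an $M$ with ${\rm Re}\big(\eta^M/(1-\eta)\big)>0$.

Only finitely many points $v$ occur in (B) for towers of $U$. For each of them,
\eqref{eq:wB} with all $a_i=1$ gives a tower of $U$ on which the real part of the
$l$-th coordinate of $w$ exceeds ${\rm Re}\,v^{(l)}$. Take
$$
\xi(z^*)={\rm Re}\,z^{(l)}-\varepsilon z^{(j)},
$$
with $\varepsilon>0$ so small that these finitely many inequalities persist for $\xi$.
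Then no extreme tower satisfies (B).

Since $|\eta|<\gamma$, we have $\xi((\theta^{k-1})^*)<0$ for all large $k$. The digit
$1$ is always allowed, so every maximizing history ends with $1^\omega$.
By~\eqref{eq:mu}, this proves~\eqref{eq:goal}.
\end{proof}

\subsection{Case of a positive conjugate}

Call a history $(a_k)_{k>n}$ \emph{greedy} if $a_k=1$ for even $k$, and $a_k$ is the
largest allowed digit for odd $k$. Its points satisfy
\begin{equation}\label{eq:greedy}
x_k\in(0,1/\beta)\ \text{ for even }k>n,\qquad
x_k\in[1-1/\beta,1)\ \text{ for odd }k>n.
\end{equation}
To compare two histories, put $\delta_k=(-1)^{k-1}(x_k-x'_k)$ and
$\epsilon_k=(-1)^{k-1}(a_k-a'_k)$. Since $a_k=\beta x_k+x_{k-1}$, we have
\begin{equation}\label{eq:eps}
\epsilon_k=\beta\delta_k-\delta_{k-1}.
\end{equation}

\begin{lem}\label{l:greedy}
Let $0<\gamma<1$. Among the histories of a point $x_n$, the greedy one is the unique
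maximizer of $\sum_{k>n}a_k(-\gamma)^{k-1}$.
\end{lem}

\begin{proof}
Let $(a_k)$ be greedy and $(a'_k)$ arbitrary, so that $\delta_n=0$. Put
$D_k=\sum_{n<i\le k}\epsilon_i$. We show by induction that $D_k\ge0$ and
$\beta\delta_k\le D_k$. By~\eqref{eq:eps},
$$
\beta\delta_k=D_k-D_{k-1}+\delta_{k-1}\le D_k-(1-1/\beta)D_{k-1}\le D_k .
$$
By~\eqref{eq:greedy} we have $\beta\delta_k>-1$, so the integer $D_k$ is non-negative.
The two sums differ by
$\sum\epsilon_k\gamma^{k-1}=(1-\gamma)\sum D_k\gamma^{k-1}$, which is positive unless
the histories agree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}{\rm(iii)}]
Let $\beta_j=\gamma>1/b$, and take $\xi(z^*)=z^{(j)}$. For the digit sequences
$1^\omega$ and $(1\,b)^\omega$, the sum $\sum a_i(-\gamma)^{i-1}$ equals
$$
\frac1{1+\gamma}>0\qquad\text{and}\qquad\frac{1-b\gamma}{1-\gamma^2}<0 .
$$
Whatever the parity of $M$, one of them increases $\xi$ in~\eqref{eq:wB}. So no
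extreme tower satisfies (B). By Lemma~\ref{l:greedy}, extreme towers have greedy
histories.

Let $\{\beta\}\le1-\beta^{-2}$. For large even $k$, \eqref{eq:greedy} gives
$x_k=(1-x_{k-1})/\beta\le\beta^{-2}\le1-\{\beta\}$, and hence $a_{k+1}=b$. So any two
greedy histories eventually agree, which proves~\eqref{eq:goal}.

Now let all conjugates be positive. For two greedy histories, \eqref{eq:greedy} gives
$|\beta\delta_k|<1$ for large $k$. By~\eqref{eq:eps}, $\epsilon_k\in\{-1,0,1\}$. If
$\epsilon_k=0$, then $\delta_k$ and $\delta_{k-1}$ have the same sign. If
$\epsilon_k\ne0$, then $\delta_k$ has the sign of $\epsilon_k$, and $\delta_{k-1}$ has
the opposite sign. Thus the non-zero $\epsilon_k$ alternate in sign.
By~\eqref{eq:mu}, for each conjugate $\beta_l$,
$$
|\mu_k^{(l)}|=\Big|\sum_{i>k}\epsilon_i\beta_l^{\,i-k-1}\Big|\le1 .
$$
Also $|\mu_k|<1$. So the non-zero algebraic integer $\mu_k$ has norm of modulus less
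than $1$, a contradiction.
\end{proof}

\subsection{Totally real bases}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that the degree $d$ is at least $2$.

\medskip\noindent{\bf Case 1.} Let $d=2$, so that $\beta\ge\tau$. If
$\beta^2=p\beta+q$ with $p\ge q\ge1$, then the conjugate is negative,
$\{\beta\}=q/\beta$, and $\beta+1$ has norm $p-q+1$. So (i) holds unless $\beta=\tau$.
If $\beta^2=p\beta-q$ with $p-2\ge q\ge1$, then the conjugate is $q/\beta$, and (iii)
holds unless $q=1$. In the two remaining situations $P$ equals $\{0,\tau^{-2},1\}$ or
$\{0,1/\beta,1\}$. There are two cells, and Proposition~\ref{p:crit} applies.

\medskip\noindent{\bf Case 2.} Let $d\ge3$. The norm of $\beta^3-\beta$ is a non-zero
integer, and $|x^3-x|<2/5$ on $(-1,1)$. Hence $\beta^3-\beta>6$, that is, $\beta>2$.

If there are two negative conjugates, (ii) holds. So assume there is at most one, and
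let $\gamma$ be the largest positive conjugate. If there are at least two positive
conjugates, the norm of $\beta$ gives $\beta\gamma^2\ge1$. Then $\gamma>1/b$, because
$b^2>\beta$. In particular, (iii) holds if all conjugates are positive.

It remains to consider a base with exactly one negative conjugate $-\gamma'$ for which
(i) fails. Then $\beta+1$ is a unit and $\{\beta\}\le1/\beta\le1-\beta^{-2}$. To apply
(iii) we need $\gamma>1/b$, which we have just shown for $d\ge4$. If $d=3$ and $\beta$
is not a unit, then $\gamma>2/\beta>1/b$.

Finally, let $\beta$ be a cubic unit and suppose that $\gamma\le1/b$. Its minimal
polynomial $f$ satisfies $f(0)=1$ and $f(-1)=-1$. So
$$
f(X)=X^3-pX^2+(1-p)X+1,\qquad p=\beta+\gamma-\gamma' .
$$
The integer $p-b+1=\{\beta\}+\gamma+(1-\gamma')$ lies in $(0,2)$, so $p=b$. Then
$f(1/b)=b^{-3}>0$. But $1/b\in[\gamma,\beta]$, where $f\le0$. This is a contradiction.
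\end{proof}

\section{Finite and integer expansions}\label{sec:cons}

We need one remark on the fixed point $r$. For $x\in(0,1)$,
\begin{equation}\label{eq:side}
S^n(x)=r\iff\text{some one-sided limit of $S^n$ at $x$ equals $r$.}
\end{equation}
This is clear if $S^i(x)\ne1$ for all $i\le n$, since $S^n$ is then continuous at $x$.
If $S^i(x)=1$, the value and both limits lie in $P$, so we may assume $r\in P$. Then
$1$ is not periodic. The two limits are $S^{n-i}(1)=S^n(x)$ and $S^{n-i-1}(1)$, the
latter read as $0$ when $i=n$. If the second equals $r$, so does the first.

\begin{proof}[Proof of Theorem~\ref{thm:cons}{\rm(a)}]
Every interval is mapped onto a union of tiles by a high power of $\sigma$, up to two
end pieces. By primitivity and~\eqref{eq:side}, the preimages of $r$ are therefore
dense in $(0,1)$. So $\Fin(-\beta)$ is dense in $\R$, and also in the open dense set
given by the tail property. For $x\in\Fin(-\beta)$ in that set, $x+\lambda$ has a
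finite expansion. Finally, $\Fin(-\beta)\subset\Lambda$.
\end{proof}

Now let $\beta$ be a unit, so that $\Lambda=\Z[\beta]$. The \emph{Rauzy fractals} are
the compact sets
$$
R(J)=\Big\{\sum_{i\ge1}a_i(\theta^{i-1})^*\ \Big|\ (a_i)\text{ is a history of }J\Big\},
\qquad R(J,\lambda)=\lambda^*+R(J).
$$
We say that they \emph{tile} $H$ if each is the closure of its interior and has
boundary of measure zero, and if for every $t\notin\Lambda$ the sets $R(e)$, with $e$
over $t$, form a locally finite covering of $H$ with overlaps of measure zero.

\begin{proof}[Proof of Theorem~\ref{thm:cons}{\rm(b)}]
The passage to tilings follows standard lines, compare~\cite{SW,KS}.
By~\eqref{eq:offset},
\begin{equation}\label{eq:set}
R(e)=\bigcup_{e'\text{ parent of }e}\theta^*R(e').
\end{equation}
Multiplication by $\theta^*$ divides volumes by $\beta$. So
${\rm vol}\,R(J)\le\beta^{-1}\sum_{J'}n_{JJ'}\,{\rm vol}\,R(J')$, where $n_{JJ'}$
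counts the occurrences of $J$ in $\sigma(J',0)$. Multiply by the length $|J|$ and sum
over $J$. Since $\sum_Jn_{JJ'}|J|=\beta|J'|$, both sides become equal. So the
union~\eqref{eq:set} and all its iterates are disjoint in measure.

By the tail property, two distinct tiles $e,e'$ over $t$ merge somewhere. They are
thus ancestors of one tile, in the same generation. Hence $R(e)\cap R(e')$ has measure
zero.

The points $(\lambda,\lambda^*)$ form a lattice in $\R\times H$, so the family is
locally finite. For the same reason there is a constant $K$ such that, for all
$s\notin\Lambda$ and $h\in H$, some tile over $s$ has $\|\lambda^*-h\|\le K$. To see
this, take a lattice point near $(s,h)$ and adjust it by a bounded integer. Apply this
to $\theta^{-n}t$ and $(\theta^{-n})^*h$, and use~\eqref{eq:set}. We get tiles $e$ over
$t$ with $R(e)$ arbitrarily close to $h$. So the family covers $H$.

By Baire's theorem, some $R(J)$ has an interior point. By~\eqref{eq:set} and
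primitivity, each $R(J)$ is the closure of its interior. A boundary point of one member
of the covering lies in another member, so the boundaries have measure zero. This
proves the tiling property.

Let $\Omega$ be the union of the sets ${\rm int}\,R(J)-r^*$ over the one or two cells
$J$ whose closure contains $r$. Note that $z\in\Z_{-\beta}$ if and only if
$S^n(r-\theta^{-n}z)=r$ for large $n$. Note also that
$r=\sum_{i=1}^n\theta^{i-1}+\theta^nr$.

Let $z\in\Z_{-\beta}$. By~\eqref{eq:side}, one of these cells has a history
$a_1\cdots a_n1^\omega$ with $z=\sum_{i=1}^n(a_i-1)\theta^{i-1}$. Therefore
$z^*+r^*\in R(J)$, and $z^*\in\overline\Omega$.

Conversely, let $z\in\Z[\beta]$ and $z^*+r^*\in{\rm int}\,R(J)$ for such a cell $J$.
Fix $n$ so large that $x(y)=r+\theta^{-n}(y-r-z)$ lies in $(0,1)$ for all $y\in[0,1]$.
Let $y\in J\setminus\Lambda$, and let $J'$ be the cell containing $S^n(x(y))$. Then
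$$
S^n(x(y))=y-z+z',\qquad z'=\sum_{i=1}^n(a_i-1)\theta^{i-1},
$$
where $a_1\cdots a_n1^\omega$ is a history of $J'$. The tiles $(J,-z)$ and $(J',-z')$
both lie over $y-z$. The point $r^*$ belongs to ${\rm int}\,R(J,-z)$ and to
$R(J',-z')$. By the tiling property the two tiles are equal, so $S^n(x(y))=y$. Letting
$y\to r$ and using~\eqref{eq:side}, we obtain $z\in\Z_{-\beta}$.
\end{proof}

It remains open whether every Pisot number $\beta\ge\tau$ has the tail property.
Proposition~\ref{p:crit} and Lemma~\ref{l:move} hold for all these bases. What is
missing in general is a linear form satisfying~\eqref{eq:goal}. When all conjugates are
non-real, we have no description of the maximizing histories. The bases of
Proposition~\ref{p:fail} tend to $\tau$, so the bound $\tau$ cannot be lowered.

\end{document}
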